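\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tors}{{\rm tors}}
\newcommand{\cris}{{\rm cris}}
\newcommand{\red}{{\rm red}}
\let\isom=\simeq
\let\tensor=\otimes

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mehta's question and Picard schemes]{Mehta's question, crystalline
torsion and the Picard schemes of Frobenius split varieties}
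\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is a question of V.~B.~Mehta, recorded by Joshi
in \cite{joshi01}.

\begin{question}\label{mehtaq}
Can every smooth, projective, $F$-split variety be replaced by a finite
\'etale cover whose Picard scheme is reduced and whose second crystalline
cohomology has no torsion?
\end{question}

Mehta and Srinivas showed that this is so when the tangent bundle is
trivial (see \cite{mehta87}), and Joshi showed that it is so for surfaces
(see \cite[Section~6]{joshi14}). In all dimensions Joshi proved that the
second crystalline cohomology of an $F$-split variety has no exotic torsion
(see \cite{joshi01}). What remains is the divisorial torsion, which comes
from the group scheme $\Pic^\tau$ of numerically trivial line bundles.

We show that the answer to Question~\ref{mehtaq} is negative in every
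characteristic $p>0$. In fact every finite length module over the Witt
vectors is the torsion in $H^2_{\cris}$ of a \emph{simply connected},
smooth, projective, $F$-split variety (see Theorem~\ref{main}). There is a
Calabi-Yau counterexample of dimension $\max(3,p-2)$, and for $p\leq5$ this
dimension is the least possible. Torsors under non-reduced group schemes do
not repair the statement (see Theorem~\ref{torsors}).

We also determine exactly what Frobenius splitting imposes on $\Pic^\tau$.
A proper commutative group scheme is $\Pic^\tau$ of a smooth, projective,
$F$-split variety if and only if it does not contain $\alpha_p$ (see
Theorem~\ref{classification}). Together with Joshi's theorem this describes
all the torsion that can occur in $H^2_{\cris}$ of such a variety.

Our varieties are quotients of complete intersections by free actions, as
in the constructions of Serre \cite{serre58} and Raynaud \cite{raynaud79}
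(see \cite{bassan26} for recent work). Those constructions use equations of
large degree. Here we need the canonical bundle to be trivial, which leaves
room only for equations of degree $p$, and for just enough of them to make
the action free. The main work is to prove that the quotient by $\mu_{p^e}$
is nevertheless smooth (see Proposition~\ref{smooth}). We reduce this to an
inequality for sumsets in $\Z/p^e$ (see Lemma~\ref{sumset}).

The closest earlier work is as follows. The quotients of three quadrics by
$\mu_2$ and of a quintic surface by $\mu_5$ go back to Bombieri and Mumford
\cite{bombieri76} and to Lang \cite{lang81}. The quotient of a quintic
threefold by $\mu_5$, which is our smallest example for $p=5$, was studied
by Lam \cite{lam20} in connection with liftings and the
Beauville-Bogomolov decomposition. The preprint \cite{local26} studies
infinitesimal torsors over $F$-split varieties. It uses $F$-split complete
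intersections, free actions of $\Z/p$, and the induced actions of larger
cyclic groups on products. Section~\ref{etale} follows the same lines, and
we claim no novelty for its method. In the opposite direction, Krah and
Vial proved that a globally $F$-regular projective variety has no
non-trivial finite torsors (see \cite{vial26} for an account).

We do not decide here whether the first condition of
Question~\ref{mehtaq}, taken by itself, can always be achieved. Our
counterexamples have reduced Picard schemes and violate the second
condition.

We work over an algebraically closed field $k$ of characteristic $p>0$, and
write $W=W(k)$. For a finite abelian group $N$ we write $N\{p\}$ for its
$p$-primary part, and $D(N)$ for the diagonalizable group scheme with
character group $N$.

\section{Frobenius split complete intersections}
A $k$-scheme $X$ is $F$-split if $\O_X\to F_*\O_X$ has an $\O_X$-linear
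retraction (see \cite{mehta85}). Products of $F$-split varieties are
$F$-split. When $X$ is smooth, duality for the Frobenius morphism gives
\begin{equation}\label{duality}
\Hom(F_*\O_X,\O_X)=H^0(X,\omega_X^{1-p}).
\end{equation}
As in \cite{joshi01}, a Calabi-Yau variety is a smooth projective variety
with $\omega_X\isom\O_X$ and $H^i(X,\O_X)=0$ for $0<i<\dim X$.

We recall three standard facts. The first is a case of Fedder's criterion
\cite{fedder83}.

\begin{lemma}\label{fedder}
Let $f_1,\dots,f_c\in k[x_1,\dots,x_r]$ be forms whose degrees add up to
$r$. If $(x_1\cdots x_r)^{p-1}$ occurs in $(f_1\cdots f_c)^{p-1}$, then the
subscheme of $\P^{r-1}$ which they define is $F$-split.
\end{lemma}
\begin{proof}
Let $\operatorname{Tr}$ be the $p^{-1}$-linear operator which sends
$(x_1\cdots x_r)^{p-1}$ to $1$ and kills the other monomials with all
exponents less than $p$. The operator
$g\mapsto\operatorname{Tr}((f_1\cdots f_c)^{p-1}g)$ divides degrees by $p$,
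preserves the ideal $(f_1,\dots,f_c)$, and sends $1$ to a non-zero
constant. A multiple of it induces a splitting.
\end{proof}

\begin{lemma}\label{lefschetz}
Let $Y$ be a complete intersection of dimension at least three in
projective space, possibly singular. Then $H^0(Y,\O_Y)=k$, $Y$ is simply
connected, and $\Pic^\tau_Y=0$.
\end{lemma}
\begin{proof}
The Koszul complex gives $H^0(Y,\O_Y)=k$ and $H^1(Y,\O_Y)=0$, so $\Pic_Y$
is \'etale. By the Lefschetz theorems of \cite[XII, 3.5 and 3.7]{sga2},
which do not require smoothness, $Y$ is simply connected and $\Pic(Y)=\Z$.
\end{proof}

\begin{lemma}\label{kernel}
Let $Y\to X$ be a torsor under a finite group scheme $G$, where $X$ and $Y$
are projective and $H^0(Y,\O_Y)=k$. Then the kernel of $\Pic_X\to\Pic_Y$ is
$\underline{\Hom}(G,\G_m)$. If moreover $\Pic^\tau_Y=0$, then
$\Pic^\tau_X=\underline{\Hom}(G,\G_m)$.
\end{lemma}
\begin{proof}
Let $T$ be a $k$-scheme. By descent, a line bundle on $X\times T$ which
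becomes trivial on $Y\times T$ is given by a $G$-linearization of
$\O_{Y\times T}$. All functions on $G\times Y\times T$ come from
$G\times T$, so this is the same as a character of $G_T$. For the last
assertion, the kernel is finite and hence lies in $\Pic^\tau_X$, while
$\Pic^\tau_X$ maps to $\Pic^\tau_Y$.
\end{proof}

We will also use that $\Pic^\tau$ and the \'etale fundamental group commute
with products of smooth projective varieties.

\section{The Picard scheme and divisorial torsion}
In this section $X$ is a smooth, projective, $F$-split variety. We record
what Frobenius splitting implies for $\Pic^\tau_X$. The ordinarity of its
abelian part is proved in \cite[Section~8]{joshi01}.

\begin{lemma}\label{structure}
A proper commutative group scheme $P$ over $k$ contains no copy of
$\alpha_p$ if and only if
\begin{equation}\label{shape}
P\isom A\times D(N)\times C,
\end{equation}
where $A$ is an ordinary abelian variety, $N$ is a finite abelian
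$p$-group, and $C$ is a finite constant group.
\end{lemma}
\begin{proof}
The group in \eqref{shape} contains no $\alpha_p$. Conversely suppose that
$P$ contains none, and put $A=P^0_{\red}$. Choose a multiple $n$ of $p$
which kills the finite group scheme $P/A$. Multiplication by $n$ is an
epimorphism of $A$, so $P[n]/A[n]=P/A$.

The local-local part of $P[n]$ is zero. So $P[n]$ is the product of a
constant group and a connected diagonalizable group, and $A$ is ordinary.
The \'etale part of $A[n]$ is an injective $\Z/n$-module, and the character
group of its connected part is a projective $\Z/n$-module. Hence
$P[n]=A[n]\times Q$ for a subgroup scheme $Q$, and $P=A\times Q$.
\end{proof}

\begin{proposition}\label{torsion}
The group scheme $\Pic^\tau_X$ has the form \eqref{shape}, and there is an
isomorphism of $W$-modules
\begin{equation}
H^2_{\cris}(X/W)_{\tors}\isom(C\{p\}\oplus N)\tensor_\Z W.
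\end{equation}
\end{proposition}
\begin{proof}
The Lie algebra of $\Pic_X$ is $H^1(X,\O_X)$, and its $p$-th power
operation is induced by Frobenius. The splitting makes this operation
injective. So $\Pic_X$ contains no $\alpha_p$, and Lemma~\ref{structure}
applies. Note that $C=\NS(X)_{\tors}$ and
$D(N)=\Pic^0_X/\Pic^0_{X,\red}$.

By Illusie's d\'evissage \cite[II, Section~6]{illusie79}, the divisorial
torsion in $H^2_{\cris}(X/W)$ is an extension of the $V$-torsion of
$H^2(X,W\O_X)$ by $\NS(X)_{\tors}\tensor W$, and this $V$-torsion is the
covariant Dieudonn\'e module of $\Pic^0_X/\Pic^0_{X,\red}$. By
\cite[Theorem~7.1]{joshi01} all the torsion is divisorial. So we have an
exact sequence
\begin{equation}
0\to C\{p\}\tensor W\to H^2_{\cris}(X/W)_{\tors}\to N\tensor W\to0.
\end{equation}
Frobenius multiplies divisor classes by $p$, so it is nilpotent on the
first term. It is bijective on the last term. The Fitting decomposition for
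Frobenius therefore splits the sequence.
\end{proof}

The next result indicates where to look for a counterexample. Torsion line
bundles are used as summands of $F_*\O_X$ in a similar way in
\cite{sannai16}.

\begin{proposition}\label{euler}
Suppose that $\chi(X,\O_X)\neq0$. Then $\NS(X)$ has no $p$-torsion. Hence
$H^2_{\cris}(X/W)$ is torsion free if and only if $\Pic_X$ is reduced.
\end{proposition}
\begin{proof}
If $C\{p\}\neq0$, there is a line bundle $L$ of order $p$. Both $\O_X$ and
$L$ are direct summands of $F_*\O_X\isom L\tensor F_*\O_X$. By the
Krull-Schmidt theorem so is $\O_X\oplus L$. Since
$h^i(F_*\O_X)=h^i(\O_X)$, all the cohomology of $L$ vanishes. As $L$ is
numerically trivial, $\chi(\O_X)=\chi(L)=0$. The second assertion follows
from Proposition~\ref{torsion}.
\end{proof}

\section{Sumsets in a cyclic $p$-group}\label{sumsets}
Let $q=p^e$ with $e\geq1$, and let $M=\Z/q$. The notation $pM$ always means
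the subgroup of index $p$. For a non-empty subset $S\subset M$ we write
$S^{+r}$ for the set of sums of $r$ elements of $S$, with repetitions
allowed, and we put
\begin{equation}
B_S=S^{+p}\cap pM.
\end{equation}
We call $S$ \emph{large} if $|S|>|B_S|$. If $S$ lies in one coset of $pM$,
then $B_S=S^{+p}$ contains a translate of $S$. So a large set contains two
elements whose difference generates $M$.

\begin{lemma}\label{sumset}
Let $S$ be large and let $B\subset pM$ be non-empty. Unless $S=M$ and
$B=pM$, we have
\begin{equation}\label{inequality}
|B-S^{+(p-1)}|>|S|+|B|-|B_S|.
\end{equation}
\end{lemma}
\begin{proof}
Put $I=B-S^{+(p-1)}$. This set contains a translate of $-S$, so
$|I|\geq|S|$. This proves \eqref{inequality} when $|B|<|B_S|$.

Choose $s,s'\in S$ which are distinct modulo $p$. The elements
$js+(p-1-j)s'$, for $0\leq j<p$, represent all cosets of $pM$. Hence
$|I|\geq p|B|$. Let $S_i=S\cap(i+pM)$ for $0\leq i<p$. Then
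$S_i^{+p}\subset B_S$, so $|S_i|\leq|B_S|$ and $|S|\leq p|B_S|$. If
$|B|\geq|B_S|$ we obtain
\[
|I|\geq p|B|\geq|B|+(p-1)|B_S|\geq|B|+|S|-|B_S|.
\]

Suppose that equality holds throughout. Then $|B|=|B_S|$, and $|S_i|=|B_S|$
for every $i$. Choose $s_i\in S_i$ and put $H_i=S_i-s_i$. We have
\[
H_i\subset H_i+H_i\subset H_i^{+p}\subset B_S-ps_i,
\]
and the two ends have the same cardinality. So $H_i$ is a subgroup of $pM$
and $B_S=ps_i+H_i$. It follows that $H_i=H$ does not depend on $i$, and
that $p(s_1-s_0)\in H$. Since $s_1-s_0$ generates $M$, we get $H=pM$. Thus
$S=M$ and $B=pM$.
\end{proof}

Let $(e_a)_{a\in S}$ be the standard basis of $\Z^S$. For $u\in\Z^S$ we
call $\sum u_a\in\Z$ the \emph{degree} of $u$, and $\sum u_aa\in M$ its
\emph{weight}. Let $\Lambda_S$ be the lattice of vectors of degree zero and
weight zero. It has rank $|S|-1$. Let $\Lambda'_S\subset\Lambda_S$ be
generated by the differences $u-u'$, where $u,u'\in\Z_{\geq0}^S$ have
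degree $p$ and have a common weight lying in $pM$.

\begin{lemma}\label{lattice}
If $S=M$, or if $q=p$ and $|S|\geq2$, then $\Lambda'_S=\Lambda_S$.
\end{lemma}
\begin{proof}
Let $S=M$. The vectors $e_{a-1}+e_{a+1}$ and $2e_a$ have degree $2$ and
weight $2a$. If $p=2$, this weight lies in $pM$. If $p$ is odd, we add
$e_{-2a}+(p-3)e_0$ to both, which makes their degree $p$ and their weight
zero. In either case $e_{a-1}-2e_a+e_{a+1}\in\Lambda'_M$. So in
$\Z^M/\Lambda'_M$ the element $g=e_{a+1}-e_a$ does not depend on $a$, and
we have $e_a=e_0+ag$ and $qg=0$. Therefore every vector of degree zero and
weight zero vanishes in this quotient.

Now let $q=p$. Each $pe_a$ has weight zero, so $\Lambda'_S$ contains all
the vectors $p(e_a-e_{a'})$. The quotient of $\Lambda_S$ by these vectors
is
\[
\Bigl\{v\in\F_p^S:\ \sum v_a=\sum v_aa=0\Bigr\}.
\]
This space is spanned by its vectors $v$ with exactly three non-zero
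entries. Lift these entries to $\{1,\dots,p-1\}$. Their sum is $p$ or $2p$,
and after replacing $v$ by $-v$ we may assume that it is $p$. The lift $u$
then has degree $p$ and weight zero, and $u-pe_a\in\Lambda'_S$ reduces to
$v$.
\end{proof}

\section{Smooth quotients by $\mu_q$}\label{quotients}
We keep the notation of Section~\ref{sumsets}. Fix an integer $m\geq1$, and
assume that
\begin{equation}\label{choice}
q=p\quad\text{or}\quad m\geq q.
\end{equation}
Let $\P=\P^{mq-1}$ have coordinates $x_{a,j}$, where $a\in M$ and
$1\leq j\leq m$. Let $G=\mu_q=D(M)$ act so that $x_{a,j}$ has weight $a$.
For $b\in pM$ let $R_b$ be the space of forms of degree $p$ and weight $b$,
and put
\begin{equation}
E=\bigoplus_{b\in pM}R_b^{\oplus m}.
\end{equation}
An element $f=(f_{b,j})$ of $E$ is a system of $mq/p$ equations of degree
$p$. It defines a $G$-stable subscheme $Y_f\subset\P$, and we write
$X_f=Y_f/G$ for the quotient, which is projective.

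\begin{proposition}\label{smooth}
For general $f\in E$ the map $Y_f\to X_f$ is a $G$-torsor, and $X_f$ is
smooth of pure dimension $mq-1-mq/p$.
\end{proposition}
\begin{proof}
The \emph{support} of $x\in\P(k)$ is the set of $a\in M$ such that some
$x_{a,j}$ is non-zero. The points with support $S$ form a locally closed
subset $\P_S$ of dimension $m|S|-1$.

\smallskip
\emph{Step 1: only large supports occur.}
Let $x\in\P_S$. Some element of $R_b$ is non-zero at $x$ if and only if
$b\in B_S$. So the condition $f(x)=0$ defines a subspace $E_x\subset E$ of
codimension $m|B_S|$. If $S$ is not large, this codimension exceeds
$\dim\P_S$, and a general $Y_f$ does not meet $\P_S$. From now on $S$ is
large.

\smallskip
\emph{Step 2: coordinates on the quotient.}
Fix $x\in\P_S$. A linear change of the coordinates of a given weight
commutes with $G$ and preserves $E$. So we may assume that the coordinates
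which do not vanish at $x$ are exactly $t_a=x_{a,1}$, for $a\in S$. Let
$U\subset\P$ be the open set where all the $t_a$ are invertible.

Since $S$ is large, there are Laurent monomials in the $t_a$ of any given
degree and weight. Divide each of the other $mq-|S|$ coordinates $x_{a,j}$
by such a monomial of degree $1$ and weight $a$, and call the result
$z_{a,j}$. Then
\begin{equation}
\O(U)^G=k[\Lambda_S][z_{a,j}].
\end{equation}
Moreover $\O(U)$ is obtained from this ring by extracting a $q$-th root of
a unit, the root being a Laurent monomial of degree $0$ and weight $1$.
Thus $U\to U/G$ is a $G$-torsor and $U/G$ is smooth. With Step~1 this
proves the first assertion. The cotangent space of $U/G$ at the image of
$x$ is
\begin{equation}\label{cotangent}
(\Lambda_S\tensor k)\oplus\bigoplus k\,dz_{a,j},
\end{equation}
where $u\in\Lambda_S$ stands for $d\log t^u$.

\smallskip
\emph{Step 3: differentials of the equations.}
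For each $b\in pM$ choose a Laurent monomial in the $t_a$ of degree $p$ and
weight $b$. For $g\in R_b$ let $\tilde g\in\O(U)^G$ be the quotient of $g$
by this monomial. In $U/G$ the scheme $X_f$ is defined by the
$\tilde f_{b,j}$. Consider the subspace
\[
T_b=\{d\tilde g(x):\ g\in R_b,\ g(x)=0\}
\]
of \eqref{cotangent}. It contains the following elements.
\begin{enumerate}
\item[(i)] Every $dz_{a,j}$ with $a\in b-S^{+(p-1)}$. To see this take
$g=t^ux_{a,j}$, where $u\in\Z_{\geq0}^S$ has degree $p-1$ and weight
$b-a$.
\item[(ii)] The element $(u-u')\tensor1$, whenever $u,u'\in\Z_{\geq0}^S$
have degree $p$ and weight $b$. To see this take $g=t^u-ct^{u'}$, where
$c\in k^*$ is chosen so that $g(x)=0$.
\end{enumerate}
For non-empty $B\subset pM$ put $T_B=\sum_{b\in B}T_b$. We claim that
\begin{equation}\label{rank}
\dim T_B\geq m(|S|+|B|-|B_S|)-1.
\end{equation}

Suppose first that $q=p$, or that $S=M$ and $B=pM$. In both cases
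$B=B_S=pM$ and $B-S^{+(p-1)}=M$. By (i), (ii) and Lemma~\ref{lattice},
$T_B$ is the whole space \eqref{cotangent}. So
$\dim T_B=mq-1\geq m|S|-1$, as claimed. In the remaining cases $m\geq q$,
and (i) together with Lemma~\ref{sumset} gives
\[
\dim T_B\geq m\,|B-S^{+(p-1)}|-q\geq m(|S|+|B|-|B_S|)+m-q.
\]
This proves \eqref{rank}.

\smallskip
\emph{Step 4: counting dimensions.}
Call the pair $(x,f)$ \emph{bad} if $f\in E_x$ and
\[
\sum_{b,j}\lambda_{b,j}\,d\tilde f_{b,j}(x)=0
\]
for some non-zero vector $\lambda$. Let $B$ be the set of those $b$ for
which some $\lambda_{b,j}$ is non-zero. For fixed $\lambda$ the left side
is a linear map from $E_x$ onto $T_B$. For fixed $B$ the vectors $\lambda$,
taken up to scalars, form a family of dimension $m|B|-1$. So the $f$ for
which $(x,f)$ is bad have codimension in $E$ at least
\[
\min_B\,\bigl(m|B_S|+\dim T_B-m|B|+1\bigr)\geq m|S|,
\]
by \eqref{rank}. This exceeds $\dim\P_S$. Hence the constructible set of
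bad pairs in $\P_S\times E$ does not dominate $E$. There are finitely many
$S$, so a general $f$ belongs to no bad pair. The Jacobian criterion on
$U/G$ now gives the result.
\end{proof}

\begin{theorem}\label{cyclic}
Assume \eqref{choice}, that $n=mq-1-mq/p$ is at least $3$, and that $m$ is
even if $p=2$. Then for general $f$ the scheme $X=X_f$ is a simply
connected, $F$-split, Calabi-Yau variety of dimension $n$, and
$\Pic^\tau_X$ is the constant group $\Z/q$.
\end{theorem}
\begin{proof}
By Proposition~\ref{smooth}, $X$ is smooth and $Y=Y_f$ is a complete
intersection of dimension $n$. The torsor $\pi:Y\to X$ is a universal
homeomorphism. So $X$ is connected and simply connected by
Lemma~\ref{lefschetz}, and Lemma~\ref{kernel} gives
$\Pic^\tau_X=\underline{\Hom}(\mu_q,\G_m)=\Z/q$.

Next we find an element of $E$ whose entries have product $\prod x_{a,j}$.
If $p$ is odd we take the monomials
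\[
\prod_{i=0}^{p-1}x_{a+iq/p,\,j}\qquad(0\leq a<q/p,\ 1\leq j\leq m),
\]
of weight $pa+q(p-1)/2=pa$ in $M$. If $p=2$ we take the monomials
\[
x_{a,2j-1}\,x_{a,2j}\qquad(a\in M,\ 1\leq j\leq m/2),
\]
of weight $2a$. In both cases each weight in $pM$ occurs exactly $m$ times,
as required. So the coefficient which appears in Lemma~\ref{fedder} is a
non-zero polynomial function on $E$, and $Y$ is $F$-split for general $f$.
Since $\O_X$ is the summand of weight zero in $\pi_*\O_Y$, the composite
\[
F_*\O_X\to\pi_*F_*\O_Y\to\pi_*\O_Y\to\O_X
\]
is a Frobenius splitting of $X$.

Finally, $H^i(X,\O_X)$ is the part of weight zero in $H^i(Y,\O_Y)$, so it
vanishes for $0<i<n$. The Koszul complex shows that $H^n(Y,\O_Y)$ is one
dimensional, with the same weight as $\prod f_{b,j}/\prod x_{a,j}$. The
monomials above show that this weight is zero. Thus $H^n(X,\O_X)\neq0$, and
$\omega_X$ has a non-zero section. So does $\omega_X^{1-p}$, by
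\eqref{duality}. Hence $\omega_X$ is trivial.
\end{proof}

\section{Mehta's question}
We can now answer Question~\ref{mehtaq}.

\begin{theorem}\label{main}
Let $M$ be any non-zero finite abelian $p$-group. There is a simply
connected, smooth, projective, $F$-split variety $X_M$ with trivial
canonical bundle such that
\begin{equation}
\Pic^\tau_{X_M}\isom M,\qquad
H^2_{\cris}(X_M/W)_{\tors}\isom M\tensor W.
\end{equation}
If $M$ is cyclic we may take $X_M$ to be Calabi-Yau, and if $M=\Z/p$ we may
take it to be of dimension $\max(3,p-2)$.
\end{theorem}
\begin{proof}
For $M=\Z/q$ with $q>p$, apply Theorem~\ref{cyclic} with $m=q$. For
$M=\Z/p$ take $m=4$ if $p=2$, $m=2$ if $p=3$, and $m=1$ if $p\geq5$. The
dimensions are then $3$, $3$ and $p-2$. For general $M$ take a product of
such varieties. Proposition~\ref{torsion} gives the torsion.
\end{proof}

\begin{corollary}\label{answer}
Question~\ref{mehtaq} has a negative answer in every characteristic $p>0$
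and in every dimension $n\geq\max(3,p-2)$. For $p\leq5$, the answer is
positive for all $F$-split smooth projective varieties of dimension $n$ if
and only if $n\leq2$.
\end{corollary}
\begin{proof}
The product of $X_{\Z/p}$ with a projective space is $F$-split and has
torsion in $H^2_{\cris}$. Each of its finite \'etale covers is a disjoint
union of copies of it. For curves there is nothing to prove, and for
surfaces the positive answer is in \cite[Section~6.3]{joshi14}. (By
Proposition~\ref{torsion}, the absence of torsion implies that the Picard
scheme is reduced.)
\end{proof}

\section{Non-reduced Picard schemes}\label{etale}
To produce the other factors in \eqref{shape} we need free actions of
finite groups.

\begin{lemma}\label{prime}
For every prime $\ell$, possibly equal to $p$, there is a smooth $F$-split
complete intersection $Y_\ell$ of dimension at least three, with trivial
canonical bundle, on which $\Z/\ell$ acts freely.
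\end{lemma}
\begin{proof}
Let a generator $\sigma$ act on $\P^{4\ell-1}$ by
$x_{i,j}\mapsto x_{i+1,j}$, where $i\in\Z/\ell$ and $1\leq j\leq4$. Each
eigenspace of $\sigma$ has dimension four, so the fixed locus has dimension
three. Let $V$ be the span of the invariant forms
$\nu(h)=\prod_i(h\circ\sigma^i)$, where $h$ runs over the linear forms.
There is an $h$ vanishing at no point of a given orbit, so $V$ has no base
points.

Let $x$ be a point which is not fixed, and let $v\neq0$ be a tangent vector
at $x$. A general $h$ vanishing at $x$ is non-zero at the other points of
the orbit and has non-zero derivative along $v$. Then $\nu(h)$ vanishes at
$x$ and has non-zero derivative along $v$. So the morphism defined by $V$
is unramified away from the fixed locus.

Four general members of $V$ have no common zero on the fixed locus. By
Bertini's theorem for unramified morphisms \cite[I, 6.10]{jouanolou83} they
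cut out a smooth complete intersection $Y_\ell$ of dimension $4\ell-5$. Its
canonical bundle is trivial by adjunction. The product of the four forms
$\nu(x_{0,j})$ is the product of all the coordinates, so a general $Y_\ell$
is $F$-split by Lemma~\ref{fedder}.
\end{proof}

\begin{proposition}\label{groups}
For every finite group $\Gamma$ there is a smooth, projective, $F$-split
variety $Z_\Gamma$ with trivial canonical bundle, with fundamental group
$\Gamma$, and with $\Pic^\tau_{Z_\Gamma}=D(\Gamma^{\rm ab})$.
\end{proposition}
\begin{proof}
Let $H\subset\Gamma$ be a subgroup of prime order $\ell$, and let it act
freely on $Y_\ell$. The $H$-equivariant maps $\Gamma\to Y_\ell$ form a
variety isomorphic to $Y_\ell^{[\Gamma:H]}$, on which $\Gamma$ acts.
Evaluation at the identity is $H$-equivariant, so $H$ acts freely on it.
Let $Y$ be the product of these varieties over all such $H$. A non-trivial
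stabilizer would contain some $H$, so $\Gamma$ acts freely on $Y$. After
replacing $Y$ by $Y^{|\Gamma|}$ we may assume that $\Gamma$ acts trivially
on $H^0(Y,\omega_Y)$.

Put $Z_\Gamma=Y/\Gamma$. Its canonical bundle is trivial, and
Lemmas~\ref{lefschetz} and \ref{kernel} give its fundamental group and
$\Pic^\tau$. The variety $Y$ is $F$-split, and by \eqref{duality} its
splitting is unique. So the splitting commutes with $\Gamma$, and restricts
to a splitting on invariant functions.
\end{proof}

\begin{theorem}\label{classification}
For a proper commutative group scheme $P$ over $k$ the following are
equivalent.
\begin{enumerate}
\item $P\isom\Pic^\tau_X$ for a smooth, projective, $F$-split variety $X$.
\item $P\isom\Pic^\tau_X$ for such an $X$ with trivial canonical bundle.
\item $P$ contains no copy of $\alpha_p$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Proposition~\ref{torsion}.
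Assume (3), and write $P=A\times D(N)\times C$ as in Lemma~\ref{structure}.
Write $C=M\times C'$ with $M=C\{p\}$, and put
$\Gamma=N\times\Hom(C',k^*)$. Then $D(\Gamma)=D(N)\times C'$. Let $A^\vee$
be the dual abelian variety, which is ordinary and hence $F$-split by
\cite{mehta87}. Then
\[
X=A^\vee\times X_M\times Z_\Gamma
\]
satisfies (2), where $X_M$ is a point if $M=0$.
\end{proof}

\begin{remark}
Let $M$ and $N$ be finite abelian $p$-groups. The torsion in $H^2_{\cris}$
of $X_M\times Z_N$ is $(M\oplus N)\tensor W$, and that of its universal
cover is $M\tensor W$. So the part of the torsion which \'etale covers
remove and the part which they leave can be prescribed independently.
\end{remark}

\section{Coda: inseparable torsors}
The torsion line bundles on $X_{\Z/p}$ become trivial on a $\mu_p$-torsor.
One might therefore hope to save Question~\ref{mehtaq} by allowing torsors
under all finite group schemes. This fails as long as the cover is required
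to be smooth. The passage from a splitting to linear reductivity in the
proof below is close to the argument of \cite{vial26}; compare also
\cite{local26}.

\begin{theorem}\label{torsors}
Let $X$ be a variety as in Theorem~\ref{cyclic}, with $q=p$. Let
$\rho:X'\to X$ be a torsor under a finite group scheme $G$, with $X'$
smooth and connected. Then $\rho$ is an isomorphism.
\end{theorem}
\begin{proof}
The cover $X'/G^0\to X$ is connected and \'etale, so $G=G^0$. Thus $\rho$
is purely inseparable, and a power of the Frobenius of $X$ factors through
it. As $X$ is $F$-split, the map $\O_X\to\rho_*\O_{X'}$ splits.

Since $H^0(X',\O_{X'})=k$, the functor $V\mapsto(\rho_*\O_{X'}\tensor V)^G$
from representations of $G$ to vector bundles on $X$ is fully faithful. So
the inclusion of the constants in $\O(G)$ splits as a map of
representations, and $G$ is linearly reductive. By Nagata's theorem
\cite[IV, \S3, 3.6]{demazure70} a connected linearly reductive group scheme
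over $k$ is diagonalizable. By Lemma~\ref{kernel} the character group of
$G$ embeds in $\Pic^\tau_X=\Z/p$.

Suppose that $G$ is non-trivial. Then $G=\mu_p$. As
$H^1(X,\mu_p)=\Pic(X)[p]=\Z/p$, the scheme $X'$ is isomorphic to the
complete intersection $Y$ of Section~\ref{quotients}. So $Y$ is smooth,
with trivial canonical bundle, and of dimension $n\geq3$. A smooth complete
intersection has no global $i$-forms for $0<i<n$ (see
\cite[XI, 1.5]{sga7}). Hence $H^0(Y,T_Y)=H^0(Y,\Omega_Y^{n-1})=0$. But the
free action of $\mu_p$ gives a non-zero vector field on $Y$. This
contradiction shows that $G$ is trivial.
\end{proof}

\end{document}
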